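\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,left=1.5in,right=1.5in,top=1.25in,bottom=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introMain}{Theorem~\ref{thm:main}}
\newtheorem*{introIsotopic}{Corollary~\ref{cor:isotopic}}
\newtheorem*{introSlice}{Corollary~\ref{cor:slice}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\cs}{\mathbin{\#}}

\title[Shake concordance and mirror images]{Shake concordance and mirror images:\\ a short proof of the Cochran--Ray theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cochran and Ray showed that two knots are $r$--shake concordant exactly when they have concordant $r$--twisted satellites whose patterns have winding number one and are ribbon knots in $S^3$. We give a short proof. In one direction, slice disks for the patterns are placed inside the 2--handles. In the other, a single cross-section $M$ of the shake concordance supplies both patterns: each is the reversed mirror image of $M$, with $M$ tied in as a local knot. The same construction shows that the two satellites can be chosen to be isotopic.
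\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A second homology class of a smooth 4--manifold need not contain an embedded sphere, even when the manifold is simply connected and has a single 2--handle. Let $W^r_K$ be the result of attaching an $r$--framed 2--handle to $B^4$ along a knot $K$. Following Akbulut \cite{Akb77}, one calls $K$ \textit{$r$--shake slice} when $H_2(W^r_K)$ is generated by a smoothly embedded sphere. For two knots $K$ and $J$, form $W^r_{K,J}$ from $S^3\times[0,1]$ by attaching $r$--framed 2--handles along $K\times\{0\}$ and $J\times\{1\}$. The knots are \textit{$r$--shake concordant} when the class $(1,1)\in H_2(W^r_{K,J})\cong\mathbb{Z}^2$ contains a smoothly embedded sphere.

Cochran and Ray \cite[Theorem 3.7]{CR16} expressed this relation in terms of ordinary concordance. A \textit{pattern} is a knot $P$ in the standard solid torus. We write $\widetilde P$ for the same curve regarded as a knot in $S^3$, and $P_r(K)$ for the $r$--twisted satellite of $K$. Our purpose is to give a simpler proof of their theorem.

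\begin{introMain}[Cochran--Ray]
Let $r$ be an integer and let $K$ and $J$ be knots. Then $K$ is $r$--shake concordant to $J$ if and only if $P_r(K)$ and $Q_r(J)$ are concordant for some winding number one patterns $P$ and $Q$ such that $\widetilde P$ and $\widetilde Q$ are ribbon.
\end{introMain}

We recall how the original proof goes. For the `if' direction, a slice disk for $\widetilde P$ is punctured where it meets an annulus and is tubed along that annulus. The resulting planar surface is carried through the satellite construction, and three surfaces are then stacked \cite[Proposition 3.1, Corollary 3.2]{CR16}. For the converse, the shake concordance is cut in two and each half is put in normal form. This gives a fusion of parallel copies of $K$ and a trivial link, whose bands may leave the tubular neighborhood of $K$. To turn this fusion into a satellite, a string link concordance is used to replace the copies of $K$ by copies of $K\cs -K\cs K$. The last summand then serves as the companion \cite[Proposition 3.5, Corollary 3.6]{CR16}. The only other proof we know of is Bosman's, for links and $r=0$ \cite[Section 4]{Bos19}. It uses bands in place of the tubes and follows the same route for the converse. A relative form of the first construction was recently used by Shen \cite{She26}.

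The proof below needs no tubing, no string link concordance and no second normal form. For the `if' direction, a 2--handle is a 4--ball in which $P$ already bounds a disk. For the converse, we take one connected cross-section $M$ and do not try to deform it into a satellite of $K$. Instead we use its reversed mirror image $-M$ as a \textit{pattern}. General position alone places $-M$ in the solid torus as a pattern $A$ for which $A_r(K)$ is ribbon. Tying $M$ into $A$ as a local knot gives a pattern $P$ with
\[
\widetilde P=-M\cs M\qquad\text{and}\qquad P_r(K)=(\text{a ribbon knot})\cs M.
\]
The same $M$ works for $J$, and this proves the theorem. The formulas also give slightly sharper forms of two corollaries of Cochran and Ray \cite[Corollaries 3.8 and 3.9]{CR16}.

\begin{introIsotopic}
In Theorem~\ref{thm:main}, the satellites $P_r(K)$ and $Q_r(J)$ may be required to be isotopic. Hence $r$--shake concordance generates the same equivalence relation as the moves $K\sim P_r(K)$ alone, where $P$ has winding number one and $\widetilde P$ is ribbon.
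\end{introIsotopic}

\begin{introSlice}
A knot $K$ is $r$--shake slice if and only if $\widetilde P$ and $P_r(K)$ are both ribbon for some winding number one pattern $P$.
\end{introSlice}

\subsection*{Remark on sources}
Two ingredients are shared with \cite{CR16}. One is the classical normal form for a surface \cite{KSS82}. The other is Cochran and Ray's observation that the fusion bands yield a ribbon knot once the copies of $K$ are replaced by untwisted copies of $K\cs -K$. Indeed, our $A_r(K)$ is the reversed mirror image of their $\widetilde P$. What is new is the exchange of roles between pattern and satellite. Correcting a pattern by a local knot is a known device, used for example in the proof of injectivity in \cite{CDR14}. Building spheres from disks in handles is also standard; compare the trace embedding lemma \cite{HP19}. Finally, Corollary~\ref{cor:isotopic} could alternatively be deduced from Theorem~\ref{thm:main} and Casson's observation that a slice knot becomes ribbon after adding a suitable ribbon summand (see \cite{Liv05}).

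\subsection*{Outline}
Section~\ref{sec:background} fixes conventions and recalls the standard facts we need. The theorem and its corollaries are proved in Section~\ref{sec:characterization}. Section~\ref{sec:examples} recovers the principal application in \cite{CR16}, namely infinite families of shake concordant knots no two of which are concordant.

\section{Background and conventions}\label{sec:background}

Knots, links and surfaces are smooth and oriented, and all bands respect orientations. We write $-K$ for the reversed mirror image of $K$, $U$ for the unknot, and $|L|$ for the number of components of a link $L$. The integer $r$ is fixed throughout.

Let $V=\partial D^2\times D^2$ be the standard solid torus in $S^3=\partial(D^2\times D^2)$. For a knot $K$, let $f_K\colon V\to S^3$ be an orientation-preserving embedding that takes the core to $K$ and the other circles $\partial D^2\times\{p\}$ to $r$--framed parallels of $K$. By definition, $P_r(K)=f_K(P)$. Let $P\cs X$ be the pattern obtained by tying a knot $X$ into $P$ inside a small ball. It has the same winding number as $P$, and
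\begin{equation}\label{eq:local}
\widetilde{P\cs X}=\widetilde P\cs X,\qquad (P\cs X)_r(K)=P_r(K)\cs X.
\end{equation}
For disjoint curves $a,b\subset V$ of winding number one we have
\begin{equation}\label{eq:framing}
\lk(f_K(a),f_K(b))=\lk(a,b)+r.
\end{equation}
This holds for two circles $\partial D^2\times\{p\}$, and a crossing change in $V$ alters both sides equally. Thus $f_K$ adds $r$ to the framing of any winding number one pattern.

The 2--handles of $W=W^r_{K,J}$ are two copies of $D^2\times D^2$, glued along $V$ by $f_K\times\{0\}$ and $f_J\times\{1\}$. Their cores form a basis of $H_2(W,S^3\times[0,1])\cong H_2(W)$. The class $(1,1)$ is that of a cobordism from $K$ to $J$ capped off by the two cores.

\begin{defn}
An \textbf{$r$--shaking} of $K$ is a link made of $2n+1$ $r$--framed parallels of $K$, for some $n\geq0$, with the orientations of exactly $n$ of them reversed.
\end{defn}

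A sphere in the class $(1,1)$ can be made transverse to the cocores. It can then be isotoped to meet each handle in parallel copies of the core, algebraically one in number. The rest of the sphere is a connected planar cobordism in $S^3\times[0,1]$ from an $r$--shaking of $K$ to an $r$--shaking of $J$. Conversely, such a cobordism caps off to a sphere in the class $(1,1)$. This is the second definition of $r$--shake concordance in \cite[Section 2]{CR16}. In the same way, $K$ is $r$--shake slice exactly when one of its $r$--shakings bounds a connected planar surface in $B^4$.

\begin{defn}
A knot is \textbf{fused from} a link $L$ if, up to isotopy, it results from surgery on $L\sqcup T$ along $|L|+|T|-1$ disjoint bands. Here $T$ is a trivial link, possibly empty, that lies in a ball disjoint from $L$.
\end{defn}

A knot is \textit{ribbon} if it bounds a disk in $B^4$ on which the radius is a Morse function without interior local maxima. We use the classical facts that $X\cs -X$ is ribbon for every knot $X$, and that connected sums of ribbon knots are ribbon. The next two lemmas are also classical, and we include their proofs.

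\begin{lem}\label{lem:ribbon}
A knot fused from a $0$--shaking of a ribbon knot is ribbon.
\end{lem}

\begin{proof}
Nearby parallel copies of a ribbon disk have no local maxima. They are disjoint, so their boundaries are $0$--framed parallels. In a collar of $\partial B^4$, add a minimum for each component of $T$ and a saddle for each band. The result is a disk without local maxima.
\end{proof}

\begin{lem}\label{lem:middle}
If $F\subset S^3\times[0,1]$ is a connected planar cobordism between nonempty links $L_0$ and $L_1$, then some knot $M$ is fused both from $L_0$ and from $L_1$.
\end{lem}

\begin{proof}
We use the standard ordering of critical points: after an isotopy, the height function on $F$ is Morse, with all minima on one level, all saddles on a higher level, and all maxima on a still higher one \cite{KSS82}, \cite[Theorem 4.7 and Remark 4.8]{BP16}. The minima and maxima give split trivial links $T_0$ and $T_1$. The saddles give $n$ disjoint bands, and surgery along them turns $L_0\sqcup T_0$ into a link isotopic to $L_1\sqcup T_1$. Put $k_i=|L_i|+|T_i|$. Since $F$ is planar,
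\[
|T_0|-n+|T_1|=\chi(F)=2-|L_0|-|L_1|,
\]
so $n=(k_0-1)+(k_1-1)$.

Consider the graph whose vertices are the components of $L_0\sqcup T_0$ and whose edges are the bands. It is connected because $F$ is. Surgery along the $k_0-1$ bands of a spanning tree gives a knot $M$ fused from $L_0$. The same knot is obtained from $L_1\sqcup T_1$ by undoing the other $k_1-1$ band surgeries, so it is also fused from $L_1$.
\end{proof}

\section{Characterizing shake concordance by mirror images}\label{sec:characterization}

In this section we prove the theorem, with one proposition for each direction.

\begin{prop}\label{prop:sphere}
Let $P$ and $Q$ be winding number one patterns with $\widetilde P$ and $\widetilde Q$ slice. If $P_r(K)$ and $Q_r(J)$ are concordant, then $K$ and $J$ are $r$--shake concordant.
\end{prop}

\begin{proof}
Take a concordance from $f_K(P)$ to $f_J(Q)$ in $S^3\times[0,1]\subset W^r_{K,J}$. Seen from the two handles, its boundary circles are the knots $\widetilde P$ and $\widetilde Q$ in $\partial(D^2\times D^2)$. Cap them off with slice disks inside the handles to get an embedded sphere. The boundary map $H_2(D^2\times D^2,V)\to H_1(V)$ is an isomorphism and the winding numbers are one, so each disk is homologous to the core relative to $V$. The sphere therefore represents $(1,1)$.
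\end{proof}

\begin{prop}\label{prop:mirror}
If $M$ is fused from an $r$--shaking of $K$, then there is a winding number one pattern $A$ such that $\widetilde A=-M$ and $A_r(K)$ is ribbon.
\end{prop}

\begin{proof}
Taking reversed mirror images shows that $-M$ is fused from a $(-r)$--shaking $L$ of $-K$, by means of a trivial link $T$ and some bands. Let $c\subset V$ be the core with $-K$ tied in as a local knot. As a knot in $S^3$, $c$ is $-K$. So after an isotopy of $S^3$, which carries the bands along, we may assume that $L$ is a $(-r)$--shaking of $c$ lying close to $c$, and that $T$ lies in a small ball in $V$ away from $c$.

The bands can be taken to be thin neighborhoods of arcs, so by general position they miss the circle $\{0\}\times\partial D^2$, which is the core of $S^3\setminus V$. Pushing radially away from that circle moves them into $V$ and leaves $L\sqcup T$ fixed. Now $-M$ lies in $V$; let $A$ be this pattern. It is homologous in $V$ to $L\sqcup T$, hence to $c$, so its winding number is one.

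Apply $f_K$. It takes $c$ to $K\cs -K$ by \eqref{eq:local}, and so it takes $L$ to a $0$--shaking of $K\cs -K$ by \eqref{eq:framing}. Being an embedding, it takes $T$ to a split trivial link and the bands to disjoint bands. Thus $A_r(K)=f_K(A)$ is fused from a $0$--shaking of the ribbon knot $K\cs -K$, and is ribbon by Lemma~\ref{lem:ribbon}.
\end{proof}

\begin{thm}[Cochran--Ray]\label{thm:main}
Let $r$ be an integer and let $K$ and $J$ be knots. Then $K$ is $r$--shake concordant to $J$ if and only if $P_r(K)$ and $Q_r(J)$ are concordant for some winding number one patterns $P$ and $Q$ such that $\widetilde P$ and $\widetilde Q$ are ribbon.
\end{thm}

\begin{proof}
Proposition~\ref{prop:sphere} gives the `if' direction. Conversely, suppose that $K$ and $J$ are $r$--shake concordant. By Lemma~\ref{lem:middle}, some knot $M$ is fused both from an $r$--shaking of $K$ and from an $r$--shaking of $J$. Proposition~\ref{prop:mirror} gives winding number one patterns $A$ and $B$ such that $\widetilde A=\widetilde B=-M$ and both $A_r(K)$ and $B_r(J)$ are ribbon. Put $P=A\cs M$ and $Q=B\cs M$. By \eqref{eq:local}, $\widetilde P=\widetilde Q=-M\cs M$ is ribbon, and
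\[
P_r(K)=A_r(K)\cs M\qquad\text{and}\qquad Q_r(J)=B_r(J)\cs M
\]
are both concordant to $M$.
\end{proof}

\begin{cor}\label{cor:isotopic}
In Theorem~\ref{thm:main}, the satellites $P_r(K)$ and $Q_r(J)$ may be required to be isotopic. Hence $r$--shake concordance generates the same equivalence relation as the moves $K\sim P_r(K)$ alone, where $P$ has winding number one and $\widetilde P$ is ribbon.
\end{cor}

\begin{proof}
In the proof above, take $P=A\cs M\cs B_r(J)$ and $Q=B\cs M\cs A_r(K)$ instead. Then $\widetilde P$ and $\widetilde Q$ are sums of ribbon knots, and both satellites are $A_r(K)\cs M\cs B_r(J)$. So $r$--shake concordant knots are related by two moves. Conversely, $K$ and $P_r(K)$ are $r$--shake concordant by Proposition~\ref{prop:sphere}, with $Q$ the core of $V$.
\end{proof}

\begin{cor}\label{cor:slice}
A knot $K$ is $r$--shake slice if and only if $\widetilde P$ and $P_r(K)$ are both ribbon for some winding number one pattern $P$.
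\end{cor}

\begin{proof}
If both knots are slice, then a disk for $P_r(K)$ in $B^4$ and a disk for $\widetilde P$ in the 2--handle form a sphere generating $H_2(W^r_K)$, as in Proposition~\ref{prop:sphere}. Conversely, suppose an $r$--shaking of $K$ bounds a connected planar surface in $B^4$. Delete a small ball around an interior point of the surface and apply Lemma~\ref{lem:middle}. The resulting knot $M$ is fused from the shaking and also from $U$, so it is ribbon by Lemma~\ref{lem:ribbon}. Then $-M$ is ribbon too, and the pattern $A$ of Proposition~\ref{prop:mirror} is as required.
\end{proof}

\section{Shake concordant knots in distinct concordance classes}\label{sec:examples}

We finish by deducing the following result \cite[Theorem 4.1]{CR16} from Proposition~\ref{prop:sphere}. Here $\tau$ and $s$ are the Ozsv\'ath--Szab\'o and Rasmussen invariants, and $g_4$ is the slice genus.

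\begin{thm}[Cochran--Ray]\label{thm:examples}
For each integer $r$ there is an infinite sequence of pairwise $r$--shake concordant knots along which $\tau$, $s$ and $g_4$ are strictly increasing. In particular, no two of the knots are concordant. When $r=0$ they can be chosen to be topologically slice.
\end{thm}

The examples and the Legendrian method are those of \cite{CFHH13,Ray15,CR16}. Our only change is to omit the exact computation of the invariants, since it is enough that they tend to infinity. We quote four facts.

\begin{enumerate}
\item[(a)] If $\mathcal K$ is a Legendrian representative of $K$, then $\tb(\mathcal K)+|\rot(\mathcal K)|+1$ is a lower bound for each of $2g_4(K)$, $2\tau(K)$ and $s(K)$ \cite{Rud95,Pla04,Shu07}.
\item[(b)] If moreover $\tb(\mathcal K)=r$, and $\mathcal P$ is a Legendrian diagram of a winding number one pattern $P$, then $P_r(K)$ has a Legendrian representative with $\tb=r+\tb(\mathcal P)$ and $\rot=\rot(\mathcal K)+\rot(\mathcal P)$ \cite[Remark 2.4]{Ng01}; see also \cite{Ray15}.
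\item[(c)] The Mazur pattern has winding number one, is unknotted in $S^3$, and has a Legendrian diagram with $\tb=0$ and $\rot=2$. This is the diagram of \cite[Section 3]{CFHH13} after two positive stabilizations; it is drawn in \cite[Section 4]{CR16}.
\item[(d)] The untwisted positive Whitehead double of the right-handed trefoil has a Legendrian representative with $\tb=1$ \cite{Rud95}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Positive torus knots have Legendrian representatives with arbitrarily large $\tb$, and stabilization lowers $\tb$ by one. So some knot $K_0$ has a representative with $\tb=r$; call its rotation number $\rho$. When $r=0$, take $K_0$ to be the Whitehead double in (d). Let $P$ be the Mazur pattern and put $K_{i+1}=P_r(K_i)$. By (b) and (c), $K_i$ has a representative with $\tb=r$ and $\rot=\rho+2i$. By (a), $\tau(K_i)$, $s(K_i)$ and $g_4(K_i)$ tend to infinity, so all three increase strictly along some subsequence.

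Let $P^0$ be the core of $V$. Let $P^{k+1}\subset V$ be the untwisted satellite of $P^k$ with pattern $P$, formed in a thin neighborhood of $P^k$. By induction, each $P^k$ has winding number one and is unknotted in $S^3$. By \eqref{eq:framing}, $(P^{k+1})_r(X)=P_r\bigl((P^k)_r(X)\bigr)$ for every knot $X$. Hence for $i<j$,
\[
(P^{j-i})_r(K_i)=K_j=(P^0)_r(K_j),
\]
and Proposition~\ref{prop:sphere} shows that $K_i$ and $K_j$ are $r$--shake concordant.

Finally, let $r=0$. The Whitehead double $K_0$ has Alexander polynomial one. So does every $K_i$, because $\Delta_{P_0(X)}=\Delta_{\widetilde P}\,\Delta_X$ in winding number one \cite[Chapter 6]{Lic97}. Knots with Alexander polynomial one are topologically slice \cite[Theorem 11.7B]{FQ90}.
\end{proof}

\end{document}
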